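# Counting partitions in a rectangle with one integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melczer, Panova and Pemantle found the asymptotic number of partitions of $n$ in an $m\times\ell$ rectangle when $\ell\asymp m$ and $n\asymp m^2$. We give a short proof of their theorem in its full range, with relative error $O(1/m)$. An elementary inequality, derived from Newton's identity, shows that the Gaussian polynomial decays away from the positive real axis. The theorem then follows from a single one-dimensional integral. The same integral gives their theorem on consecutive differences and extends it to the middle coefficient.

## 1. Introduction

Let $N_n=N_n(\ell,m)$ be the number of partitions of $n$ into at most $m$ parts, each at most $\ell$. Its generating function is the Gaussian polynomial [1, Theorem 3.1]
$$
G(q)=\sum_n N_nq^n=\prod_{j=1}^m\frac{1-q^{\ell+j}}{1-q^j}.
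$$
Put $A=\ell/m$ and $B=n/m^2$. Since $N_n=N_{\ell m-n}$, it suffices to consider $A\ge 2B>0$. Define $c>0$ and $d\ge0$ by
$$
A=\int_0^1\frac{\mathrm dt}{e^{c+td}-1},\qquad B=\int_0^1\frac{t\,\mathrm dt}{e^{c+td}-1}, \tag{1}
$$
and let
$$
\Delta=\frac{2Be^c(e^d-1)+2A(e^c-1)-1}{d^2(e^{c+d}-1)(e^c-1)}-\frac{A^2}{d^2}.
$$
When $A=2B$ we have $d=0$, and $\Delta$ means its limiting value $A^2(A+1)^2/12$.

**Theorem 1.** *Let $K$ be a compact subset of $\{(A,B):A\ge2B>0\}$. The system (1) has a unique solution with $c>0$ and $d\ge0$. This solution is Lipschitz on $K$, and $\Delta>0$. As $m\to\infty$, uniformly for $(A,B)\in K$,*
$$
N_n(\ell,m)=\frac{e^{m[cA+2dB-\log(1-e^{-c-d})]}}{2\pi m^2\sqrt{\Delta\,(1-e^{-c})(1-e^{-c-d})}}\,\bigl(1+O(1/m)\bigr).
$$

With $o(1)$ in place of $O(1/m)$, this is the main theorem of Melczer, Panova and Pemantle [4].

### Previous work

Takács [5] treated the central window $n-\ell m/2=O(m^{3/2})$. Canfield, Janson and Zeilberger [2] proved a local limit theorem for $q$-multinomial coefficients, and log-concavity near the centre.

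Jiang and Wang [3] applied the saddle-point method directly to $G$. Their formula is uniform for $\ell,m\ge4\sqrt n$, that is, for $B\le\min(1,A^2)/16$. This range is not compact, but it omits much of the range of Theorem 1. The restriction comes from their estimate away from the saddle point, and they conjectured that it can be removed.

The only proof for the full range that I know of is the one in [4]. It represents a partition by independent geometric random variables and has three main parts:

1. a two-dimensional local limit theorem for non-identically distributed summands, proved by splitting a double integral into three regions;
2. the inversion of the two-dimensional system (1), and of a discrete analogue for each $m$;
3. a two-term expansion of the discrete solution $(c_m,d_m)$, which needs Lipschitz bounds uniform in $m$.

### What is new

The proof below needs none of these three parts. It uses one integral in one variable, split into two ranges. The saddle point is the root of one monotone scalar equation that does not involve $m$.

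The new ingredient is Lemma 3, an explicit bound on $|G(re^{i\theta})|/G(r)$ for all $\ell$, $m$, $\theta$ and $0<r\le1$. It supplies the estimate that the direct approach of [3] lacks. Beyond the product formula for $G$, we use only Stirling's formula, the trapezoid rule and basic analysis. Sections 2–4 prove the asymptotic formula, and Section 5 rewrites its constants in the notation of [4].

The method also sharpens the second theorem of [4]. That theorem states that $N_{n+1}-N_n\sim(d/m)N_n$ when $(\ell m/2-n)/m\to\infty$.

**Theorem 2.** *Let $n<\ell m/2$, and let $d_*$ be the value of $d$ at $(A,B_*)$, where $B_*=(n+\frac12)/m^2$. As $m\to\infty$, uniformly for $(A,B)\in K$,*
$$
N_{n+1}-N_n=\frac{d_*}{m}\,N_n\,\bigl(1+O(1/m)\bigr).
$$
*In particular, $N_{n+1}-N_n\sim(d/m)N_n$ whenever $\ell m/2-n\to\infty$.*

Theorem 2 is proved in Section 6, which is not needed for Theorem 1.

**Conventions.** Enlarging $K$, we assume that it is a triangle $\{2\varepsilon\le2B\le A\le1/\varepsilon\}$ with $0<\varepsilon<\frac12$. Implied constants depend only on $\varepsilon$ unless stated otherwise.

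## 2. Decay on circles

**Lemma 3.** *For all $\ell,m\ge1$, $0<r\le1$ and $|\theta|\le\pi$,*
$$
|G(re^{i\theta})|\le G(r)\exp\Bigl(-\frac{\ell\,r^m}{120(m+2\ell)}\min(m^3\theta^2,\,m)\Bigr).
$$

*Proof.* Write $q=re^{i\theta}$ and $P(q)=1+q+\dots+q^m$. We first show that cancellation in $P$ forces exponential cancellation in $G$:
$$
|G(q)|\le G(r)\exp\Bigl(-\frac{\ell}{2(m+2\ell)}\bigl(P(r)-|P(q)|\bigr)\Bigr). \tag{2}
$$
A diagram in the rectangle is a multiset of $\ell$ column heights from $\{0,\dots,m\}$. Hence
$$
G(q)=[u^\ell]\prod_{j=0}^m\frac1{1-uq^j}=[u^\ell]\exp\sum_{k\ge1}P(q^k)\frac{u^k}{k}.
$$
Put $p_1=x$ and $p_k=P(r^k)$ for $k\ge2$. Define polynomials $Z_j(x)$ by
$$
\sum_{j\ge0}Z_j(x)u^j=\exp\sum_{k\ge1}p_k\frac{u^k}{k}.
$$
The exponential series has positive coefficients, and $|P(q^k)|\le P(r^k)$. So $Z_\ell$ is increasing on $x\ge0$, and
$$
|G(q)|\le Z_\ell(|P(q)|),\qquad G(r)=Z_\ell(P(r)).
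$$
Differentiating the definition in $x$ gives $Z_j'=Z_{j-1}$. Differentiating it in $u$ gives Newton's identity $jZ_j=\sum_{k=1}^jp_kZ_{j-k}$.

Suppose $P(r)/2\le x\le P(r)$. Then $x\le m+1$, and $p_{k+1}\le2p_k$ for every $k\ge1$. Using Newton's identity twice,
$$
\ell Z_\ell\le xZ_{\ell-1}+2\sum_{k=1}^{\ell-1}p_kZ_{\ell-1-k}=(x+2\ell-2)Z_{\ell-1}\le(m+2\ell)Z_\ell'.
$$
Thus $(\log Z_\ell)'\ge\ell/(m+2\ell)$ on this interval. Integrate from $x_0=\frac12(P(r)+|P(q)|)$ to $P(r)$. Since $|G(q)|\le Z_\ell(x_0)$, this gives (2).

It remains to estimate a geometric sum. Writing $r^j=r^m+(r^j-r^m)$ and using the triangle inequality, we get
$$
P(r)-|P(q)|\ge r^m\bigl(m+1-|D|\bigr),\qquad
D=\sum_{j=0}^m\cos\bigl((j-\tfrac m2)\theta\bigr)=\frac{\sin((m+1)\theta/2)}{\sin(\theta/2)}.
$$
If $|\theta|\ge2\pi/(m+1)$, then $|D|\le\pi/|\theta|\le(m+1)/2$. Otherwise $D\ge0$, and the inequality $1-\cos s\ge s^2/5$ for $|s|\le\pi$ gives
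$$
m+1-|D|\ge\frac{\theta^2}{5}\sum_{j=0}^m\Bigl(j-\frac m2\Bigr)^2\ge\frac{m^3\theta^2}{60}.
$$
In both cases $m+1-|D|\ge\min(m^3\theta^2,m)/60$. Insert this in (2). ∎

For $r=1$, a bound of this kind is proved in [2, §4] from the same product and the same kernel $D$, by a further contour integral and Stirling's formula. Newton's identity lets us compare $|G(q)|$ with $G(r)$ directly, for every $r\le1$.

## 3. The polynomial near $q=1$

The function
$$
h(z)=\log\frac{1-e^{-z}}{z}=-\frac z2+\frac{z^2}{24}+\cdots
$$
is holomorphic for $|\operatorname{Im}z|<2\pi$ and real on the real axis. Define
$$
\begin{aligned}
f(z)&=(A+1)\log(A+1)-A\log A+\int_0^1\bigl[h((A+t)z)-h(tz)\bigr]\,\mathrm dt,\\
g(z)&=\tfrac12\Bigl[\log\frac{A+1}{A}+h((A+1)z)-h(Az)-h(z)\Bigr].
\end{aligned}
$$
On any fixed bounded part of the strip $|\operatorname{Im}z|\le\varepsilon$, these functions and each of their derivatives are bounded uniformly for $2\varepsilon\le A\le1/\varepsilon$.

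**Lemma 4.** *Uniformly on any fixed bounded part of this strip,*
$$
G(e^{-z/m})=(2\pi m)^{-1/2}\exp\bigl(mf(z)+g(z)+O(1/m)\bigr).
$$

*Proof.* Let $\psi(t)=h((A+t)z)-h(tz)$. The $j$th factor of $G(e^{-z/m})$ is $\frac{\ell+j}{j}e^{\psi(j/m)}$. So $G(e^{-z/m})=e^{L(z)}$, where
$$
L(z)=\log\binom{\ell+m}{m}+\sum_{j=1}^m\psi(j/m). \tag{3}
$$
By Stirling's formula, the first term is
$$
m\bigl[(A+1)\log(A+1)-A\log A\bigr]+\tfrac12\log\frac{A+1}{2\pi Am}+O(1/m).
$$
Since $\psi''$ is bounded, the trapezoid rule shows that the sum is $m\int_0^1\psi+\frac12(\psi(1)-\psi(0))+O(1/m)$. Add the two estimates. ∎

**Lemma 5.** *We have $f''>0$ on $\mathbb R$, $f'(0)=-A/2$, and $f'(x)\to0$ as $x\to+\infty$.*

*Proof.* The series for $h$ gives $f'(0)=-A/2$ and $f''(0)=A(A+1)/12$. For real $x\ne0$,
$$
f'(x)=\int_0^1\Bigl[\frac{A+t}{e^{(A+t)x}-1}-\frac{t}{e^{tx}-1}\Bigr]\mathrm dt,\qquad
x^2f''(x)=\int_0^1\bigl[w(tx)-w((A+t)x)\bigr]\mathrm dt,
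$$
where $w(s)=(s/2)^2/\sinh^2(s/2)$. For $x>0$, both fractions in the first integrand lie in $[0,1/x]$. The second integrand is positive because $w$ is strictly decreasing in $|s|$. ∎

By Lemma 5, the equation
$$
f'(d)=-B \tag{4}
$$
has a unique real root $d$. This root is nonnegative, and it is zero exactly when $A=2B$. We take (4) as the definition of $d$ for now, and check in Section 5 that it agrees with (1).

By the implicit function theorem, $d$ is smooth in $(A,B)$, also across the line $A=2B$. So $d$ is bounded and Lipschitz on $K$, and $v:=f''(d)$ lies between two positive constants.

## 4. The integral

Put $r=e^{-d/m}$ and $\theta=ym^{-3/2}$, and let
$$
\phi(y)=e^{-iBm^2\theta}\,\frac{G(re^{i\theta})}{G(r)}.
$$
Since $n=Bm^2$, Cauchy's formula reads
$$
N_n=\frac{G(r)\,e^{mdB}}{2\pi m^{3/2}}\int_{|y|\le\pi m^{3/2}}\phi(y)\,\mathrm dy. \tag{5}
$$

**The range $|y|>m^{1/6}$.** We have $m^3\theta^2=y^2$ and $r^m=e^{-d}$. So Lemma 3 gives a constant $\kappa>0$, depending only on $\varepsilon$, such that
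$$
|\phi(y)|\le e^{-\kappa m^{1/3}}. \tag{6}
$$

**The range $|y|\le m^{1/6}$.** Apply Lemma 4 at $z=d-iy/\sqrt m$ and at $z=d$, and expand $f$ and $g$ about $d$. By (4), the linear term of $mf$ cancels the factor $e^{-iBm^2\theta}$. This leaves
$$
\phi(y)=\exp\Bigl(-\frac{vy^2}{2}+\frac{i\omega(y)}{\sqrt m}+O\Bigl(\frac{1+y^4}{m}\Bigr)\Bigr),\qquad
\omega(y)=\tfrac16f'''(d)y^3-g'(d)y.
$$
The last two terms of the exponent are bounded in this range, so
$$
\phi(y)=e^{-vy^2/2}\Bigl(1+\frac{i\omega(y)}{\sqrt m}+O\Bigl(\frac{1+y^6}{m}\Bigr)\Bigr). \tag{7}
$$

Since $\omega$ is odd, (6) and (7) show that the integral in (5) is $\sqrt{2\pi/v}+O(1/m)$. Evaluating $G(r)$ by Lemma 4, we obtain, uniformly on $K$,
$$
\boxed{\;N_n=\frac{e^{m[f(d)+dB]+g(d)}}{2\pi m^2\sqrt{f''(d)}}\,\bigl(1+O(1/m)\bigr).\;} \tag{8}
$$

## 5. The constants

It remains to check that (8) is the formula of Theorem 1. This involves no further estimates.

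**The first equation of (1).** Fix $A$, and write $x>0$ in place of $d$. The equation becomes
$$
Ax=\int_c^{c+x}\frac{\mathrm ds}{e^s-1}=\log\frac{1-e^{-c-x}}{1-e^{-c}}. \tag{9}
$$
After exponentiation it is linear in $e^{-c}$. Its unique solution $c=c(x)>0$ satisfies
$$
e^{-c}=\frac{1-e^{-Ax}}{1-e^{-(A+1)x}},\qquad 1-e^{-c-x}=\frac{1-e^{-x}}{1-e^{-(A+1)x}}. \tag{10}
$$
Equivalently, $c(x)=2g(x)+h(x)$. This expression is smooth in $(A,x)$, and at $x=0$ it also gives the unique solution, $c=\log\frac{A+1}{A}$.

Put $a=1/(e^c-1)$ and $b=1/(e^{c+x}-1)$. Differentiating (9) gives $A=b(c'+1)-ac'$, so $c'=(b-A)/(a-b)$.

Since $\int_0^1\log\frac{A+t}{t}\,\mathrm dt=(A+1)\log(A+1)-A\log A$, the definition of $f$ can be written as
$$
xf(x)=\int_{Ax}^{(A+1)x}\log(1-e^{-s})\,\mathrm ds-\int_0^x\log(1-e^{-s})\,\mathrm ds.
$$
Differentiate twice, using (10):
$$
xf'+f=Ac-\log(1-e^{-c-x}), \tag{11}
$$
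$$
xf''+2f'=Ac'-b(c'+1)=-b-\frac{(A-b)^2}{a-b}. \tag{12}
$$

**The second equation of (1).** Let $\beta(x)$ be its right side at $(c(x),x)$. Then $x^2\beta=\int_c^{c+x}\frac{s-c}{e^s-1}\,\mathrm ds$. By (9) and (12),
$$
(x^2\beta)'=xb(c'+1)-Axc'=-(x^2f')'.
$$
Both $x^2\beta$ and $x^2f'$ vanish at $0$. Hence $\beta=-f'$ for $x>0$, and at $x=0$ by continuity.

So (1) is equivalent to (4) together with $c=c(d)$. This proves existence, uniqueness and the Lipschitz property.

**The exponent.** At $x=d$, equations (4) and (11) give
$$
f(d)+dB=cA+2dB-\log(1-e^{-c-d}). \tag{13}
$$

**The prefactor.** At $x=d>0$, equations (4) and (12) give
$$
d(a-b)f''(d)=(2B-b)(a-b)-(A-b)^2=2B(a-b)+2Ab-ab-A^2.
$$
Because $a-b=e^c(e^d-1)ab$, the right side is $d^2\Delta$. Thus $\Delta=f''(d)(a-b)/d>0$, and
$$
\Delta\,(1-e^{-c})(1-e^{-c-d})=f''(d)\,e^{-c}\,\frac{1-e^{-d}}{d}=f''(d)\,e^{-2g(d)}. \tag{14}
$$
As $d\to0$ we have $(a-b)/d\to A(A+1)$, so $\Delta\to A^2(A+1)^2/12$. Hence (13) and (14) also hold at $d=0$.

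Substituting (13) and (14) into (8) proves Theorem 1. ∎

## 6. Consecutive differences

We now prove Theorem 2. If $2n+1=\ell m$, then $d_*=0$ and $N_{n+1}=N_n$ by symmetry. So assume $2n+2\le\ell m$. By Lemma 5 and compactness,
$$
d\asymp f'(d)-f'(0)=A/2-B\quad\text{on }K. \tag{15}
$$
The point $(A,B_*)$ lies in the triangle $K$, so $d_*$ is at least a positive constant times $m^{-2}$.

Define $r$, $v$ and $\phi$ as before, but with $(B_*,d_*)$ in place of $(B,d)$. The estimates (6) and (7) still hold, because their proofs did not use that $Bm^2$ is an integer. With $C=G(r)/(2\pi m^{3/2})$ and integrals over $|y|\le\pi m^{3/2}$, Cauchy's formula gives
$$
r^nN_n=C\int\phi(y)e^{i\theta/2}\,\mathrm dy,\qquad r^{n+1}N_{n+1}=C\int\phi(y)e^{-i\theta/2}\,\mathrm dy.
$$
The first integral is $\sqrt{2\pi/v}+O(1/m)$. Subtract, take real parts, and use $|2\sin(\theta/2)|\le|y|m^{-3/2}$ to get
$$
\frac{rN_{n+1}}{N_n}-1=O\Bigl(m^{-3/2}\int|y\operatorname{Im}\phi(y)|\,\mathrm dy\Bigr). \tag{16}
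$$

The symmetry of $G$ gains a factor $d_*$ in $\operatorname{Im}\phi$, as follows. For $|y|\le m^{1/6}$, put $s=y/\sqrt m$. With $L$ as in (3), define the holomorphic function
$$
E(z)=L(z-is)-L(z+is)+2ismf'(z).
$$
It has three properties.

- $E(d_*)/(2i)$ is an argument of $\phi(y)$, because $L$ is real on the real axis and $f'(d_*)=-B_*$.
- $E(0)=0$. Indeed, $h(-z)=h(z)+z$ gives $L(-z)=L(z)+\ell z$, and $2mf'(0)=-\ell$.
- On a fixed complex neighbourhood of $[0,\max_Kd]$, the estimate for $L$ in the proof of Lemma 4 and Taylor's theorem give
$$
E(z)=O\bigl(m|s|^3+|s|+1/m\bigr)=O\bigl((1+|y|^3)/\sqrt m\bigr).
$$

By Cauchy's estimate, $E'$ satisfies the same bound on $[0,d_*]$. Integrating from $0$ to $d_*$ and using (7),
$$
|\operatorname{Im}\phi(y)|\le\tfrac12|\phi(y)|\,|E(d_*)|=O\bigl(d_*m^{-1/2}(1+|y|^3)e^{-vy^2/2}\bigr).
$$
By (6), the range $|y|>m^{1/6}$ contributes $O(m^3e^{-\kappa m^{1/3}})=O(d_*m^{-1/2})$ to the integral in (16). So the right side of (16) is $O(d_*/m^2)$, and
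$$
\frac{N_{n+1}}{N_n}=e^{d_*/m}\bigl(1+O(d_*/m^2)\bigr)=1+\frac{d_*}{m}\bigl(1+O(1/m)\bigr).
$$

Finally, the Lipschitz property gives $d_*=d+O(m^{-2})$, and (15) gives $d\asymp(\ell m/2-n)/m^2$. Hence $d_*\sim d$ whenever $\ell m/2-n\to\infty$. ∎

## References

[1] G. E. Andrews, *The Theory of Partitions*, Addison-Wesley, 1976.

[2] E. R. Canfield, S. Janson and D. Zeilberger, The Mahonian probability distribution on words is asymptotically normal, *Adv. in Appl. Math.* 46 (2011), 109–124. arXiv:0908.2089.

[3] T. Jiang and K. Wang, A generalized Hardy–Ramanujan formula for the number of restricted integer partitions, *J. Number Theory* 201 (2019), 322–353. arXiv:1805.06108.

[4] S. Melczer, G. Panova and R. Pemantle, Counting partitions inside a rectangle, *SIAM J. Discrete Math.* 34 (2020), 2388–2410. arXiv:1805.08375.

[5] L. Takács, Some asymptotic formulas for lattice paths, *J. Statist. Plann. Inference* 14 (1986), 123–142.

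[6] C. Thäle and P. Tuchel, Mod-$\phi$ convergence for random variables with cyclotomic generating functions, arXiv:2608.14143 (2026).

*Credit for the standard steps.* Section 4 is the classical saddle-point method. An expansion equivalent to Lemma 4, for $z$ in a sector of the right half-plane and bounded away from $0$, is derived by a different route in [3]. The trapezoid rule is applied to products of this type, with the same normalisation by $h$, in [6, §4].
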